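\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\def\R{{\mathbb R}}

\title[Short proofs of $\Sigma^1_2$ counterparts to CH]{Short proofs for the $\Sigma^1_2$ counterparts to equivalents of the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T\"ornquist and Weiss showed that five classical equivalents of CH become equivalent to $\R\subseteq L$ when their witnesses are required to be $\Sigma^1_2$. We give a short proof of their theorem. All five converse implications follow from one lemma: a real which is constructible from each of co-countably many elements of an uncountable $\Sigma^1_2$ set is constructible. All five witnesses come from one chain of countable subfields of $\R$.
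\end{abstract}

\maketitle

\section{Introduction}

The Continuum Hypothesis (CH) can be expressed in many ways in the language of elementary geometry and analysis. It holds exactly when the plane splits into a set with countable vertical sections and a set with countable horizontal sections. It also holds exactly when some map of the line onto the plane has a differentiable coordinate at each point.

T\"ornquist and Weiss \cite{TW} asked what such statements say when the sets and functions in them have to be $\Sigma^1_2$. The purpose of this paper is to give a simpler proof of their main theorem, which reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{TW}}]\label{t.main}
Each of the conditions below implies all the others.
\begin{enumerate}
\item Every real is constructible.
\item $\R^2$ is the union of two $\Sigma^1_2$ sets $A$ and $B$ for which $A_x=\{y:(x,y)\in A\}$ and $B^y=\{x:(x,y)\in B\}$ are always countable.
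\item $\R^3$ is the union of three $\Sigma^1_2$ sets $A_1,A_2,A_3$, where $A_i$ has finite intersection with each line parallel to the $i$th axis.
\item $\R$ is the union of two uncountable $\Sigma^1_2$ sets $A_0,A_1$ with $(a+A_0)\cap A_1$ countable for every real $a$.
\item $\R^2$ is the union of three $\Sigma^1_2$ clouds\footnote{Clouds are defined in \S\ref{s.clouds}.} with constructible centres.
\item Some $\Sigma^1_2$ function $f=(f_1,f_2)$ maps $\R$ onto $\R^2$ in such a way that at each point at least one of $f_1,f_2$ is differentiable.
\end{enumerate}
\end{theorem}

The underlying characterizations of CH are those of Sierpi\'nski \cite{Si} for (2) and (3), Banach \cite{Ba} and Trzeciakiewicz \cite{Tr} for (4), Komj\'ath \cite{Ko} for (5), and Morayne \cite{Mor} for (6). Steila \cite{St} has since added algebraic conditions to the list. Andretta and Notaro \cite{AN} have generalized the equivalence of (1), (2) and (3) to higher dimensions.

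In \cite{TW} each of the five converses is proved by moving to a model $L[x]$ in which $\aleph_1=\aleph_1^L$ and counting there. The hypothesis must be carried into that model, and this is delicate, since a countable $\Sigma^1_2$ set can be uncountable in an inner model. The longest case is (6). There one needs definitions, valid across models, for the points of continuity of $f_i$, for the restriction of $f_i$ to these points, and for a coanalytic set containing the points of differentiability.

We never carry a hypothesis into another model. In each case we fix a real $x$ and see directly that $x\in L[y]$ for all but countably many $y$ in an uncountable $\Sigma^1_2$ set. Lemma \ref{l.key} then gives $x\in L$. For (6), the points of differentiability need not be defined at all. A point where $f_i'\neq0$ is isolated in its fibre, so it is definable from its image. The images of the points where $f_i'=0$ lie in a set of finite measure which is visibly $\Pi^1_2$. In the direct implications, a chain of countable fields replaces the Hamel basis and the codes for levels of $L$ used in \cite{TW}, and the Lusin--Novikov theorem is not needed. Finally, (3) and (5) share one construction and one converse.

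Several ideas are borrowed. Applying the Mansfield--Solovay theorem to countable sections is the central idea of \cite{TW}, and the use of a Cohen real when $\R\cap L$ is countable also comes from there. Mutually generic Cohen reals serve a related purpose in \cite{AN}. Lemma \ref{l.key} is a variant of the familiar fact that non-trivial cones of degrees are meagre. The witnesses are adapted from the classical ones, and further debts are noted where they occur. The partition relations of \cite[Theorem 1.2]{TW} are a separate result, which we do not treat. References to \cite{TW} are to its arXiv version.

\section{Definitions and preliminaries}

We work in ZFC, and $\R$ is always the real line. Besides the basic theory of pointclasses and of forcing, we quote two classical results, Theorems \ref{t.wo} and \ref{t.ms}.

\subsection{$\Sigma^1_2$ sets and functions}
Pointclasses are lightface, and parameters are displayed, as in $\Sigma^1_2(a)$. A total function is called $\Sigma^1_2$ when its graph is, and the graph is then $\Delta^1_2$. Both $\Sigma^1_2$ and $\Pi^1_2$ are closed under $\wedge$, $\vee$, number quantifiers and substitution of $\Sigma^1_2$ functions. Moreover, $\Sigma^1_2$ is closed under existential real quantifiers and $\Pi^1_2$ under universal ones. See \cite{Mos}.

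\subsection{A chain of countable fields}
We use the canonical well-ordering of the constructible reals in the following form (see \cite[25.26, 25.27]{Je}; the enumerations are selected by $\Sigma^1_2$ uniformization \cite[4E.4]{Mos}).

\begin{theorem}[G\"odel, Addison]\label{t.wo}
If $\R\subseteq L$, there are a well-ordering $\prec$ of $\R$ and a $\Sigma^1_2$ function $e:\R\times\omega\to\R$ such that $\{e(z,n):n\in\omega\}=\{x:x\preceq z\}$ for every $z$.
\end{theorem}

When $\R\subseteq L$, let $K_z$ be the subfield of $\R$ generated by $\{x:x\preceq z\}$. These fields are countable and form a chain, and $z\in K_z$. The \emph{rank} $\rho(x)$ of a real $x$ is the $\prec$-least $z$ with $x\in K_z$.

\begin{lemma}\label{l.fields}
Assume $\R\subseteq L$.

(a) There is a $\Sigma^1_2$ function $k:\R\times\omega\to\R$ such that $k(z,\cdot)$ enumerates $K_z$, with each element repeated infinitely often.

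(b) The relation $x\in K_z$ is $\Delta^1_2$, and the function $\rho$ is $\Sigma^1_2$.

(c) If each of three reals lies in the field generated by the other two, then the $\prec$-largest of their ranks is attained at least twice.
\end{lemma}

\begin{proof}
(a) List recursively, with infinite repetition, all formal quotients of integer polynomials in $v_0,v_1,\dots$. Let $k(z,n)$ be the value of the $n$th quotient at $v_m=e(z,m)$, or $0$ if the denominator vanishes.

(b) We have $x\in K_z\iff(\exists n)\,k(z,n)=x$, and
$$
\rho(x)=z\iff x\in K_z\wedge(\forall n)\,\bigl(x\in K_{e(z,n)}\rightarrow e(z,n)=z\bigr).
$$

(c) Otherwise some $K_z$ would contain exactly two of the three reals.
\end{proof}

\subsection{A test for constructibility}

\begin{theorem}[Mansfield \cite{Ma}, Solovay \cite{So1}]\label{t.ms}
If $Y\subseteq\R$ is $\Sigma^1_2(a)$ and $Y\nsubseteq L[a]$, then there is a continuous injection $h:2^\omega\to Y$ coded in $L[a]$. In particular, every countable $\Sigma^1_2(a)$ set of reals is contained in $L[a]$.
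\end{theorem}

This is \cite[25.23, 25.24]{Je}, with Baire space identified with the irrationals. The map $h$ parametrizes the branches of the perfect tree in $L[a]$ obtained there.

\begin{lemma}\label{l.key}
Let $Y\subseteq\R$ be an uncountable $\Sigma^1_2$ set and let $x\in\R$. If $x\in L[y]$ for all but countably many $y\in Y$, then $x\in L$.
\end{lemma}

\begin{proof}
If $Y\cap L$ is uncountable, then $x\in L[y]=L$ for some $y\in Y\cap L$.

Otherwise $Y\nsubseteq L$, so there is a continuous injection $h:2^\omega\to Y$ coded in $L$. Thus $h(c)\in L[c]$ for all $c$. This has two consequences. First, $x\in L[c]$ for all but countably many $c\in2^\omega$. Second, $2^\omega\cap L$ injects into $Y\cap L$ and so is countable. Hence $L$ contains only countably many dense subsets of $2^{<\omega}\times2^{<\omega}$, and comeagre many pairs $(c,d)$ are generic over $L$ for this product of Cohen forcings. We can therefore choose a generic pair with $x\in L[c]\cap L[d]$.

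Now $x\in L$ by Solovay's argument on mutual genericity \cite{So2}, which we recall. View $x$ as a subset of $\omega$, and take Cohen names $\sigma,\tau\in L$ with $x=\sigma^c=\tau^d$. Some condition $(p,q)$ in the generic filter forces $\sigma^{\dot c}=\tau^{\dot d}$. If two extensions of $p$ decided $n\in\sigma$ in opposite ways, then one of them, paired with an extension of $q$ deciding $n\in\tau$, would force $\sigma^{\dot c}\neq\tau^{\dot d}$. So $x=\{n:p\Vdash n\in\sigma\}\in L$.
\end{proof}

\section{Results}

Throughout, (1)--(6) are the conditions of Theorem \ref{t.main}. That theorem is the conjunction of Theorems \ref{t.plane}, \ref{t.bt}, \ref{t.clouds} and \ref{t.peano}.

\subsection{Sierpi\'nski's coverings}
The planar covering shows the method in its simplest form.

\begin{theorem}\label{t.plane}
Conditions (1) and (2) are equivalent. To deduce (1), it suffices that $B$ be $\Sigma^1_2(a)$ for some $a\in L$, and $A$ need not be definable.
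\end{theorem}

\begin{proof}
If $\R\subseteq L$, take $A=\{(x,y):y\in K_x\}$ and $B=\{(x,y):x\in K_y\}$.

Conversely, fix $x\in\R$. For every $y$ outside the countable set $A_x$, the real $x$ belongs to the countable $\Sigma^1_2(a,y)$ set $B^y$, so $x\in L[y]$ by Theorem \ref{t.ms}. Lemma \ref{l.key} with $Y=\R$ gives $x\in L$.
\end{proof}

A classical projection argument reduces the covering of space to that of the plane.

\begin{corollary}\label{c.space}
Condition (3) implies (1). It suffices that $A_1$ be $\Sigma^1_2(a)$ for some $a\in L$, and $A_2,A_3$ need not be definable.
\end{corollary}

\begin{proof}
Put
\begin{align*}
A&=\{(x,y):(\exists n\in\omega)\,(x,y,n)\in A_2\},\\
B&=\{(x,y):(\exists n\in\omega)\,(x,y,n)\in A_1\}.
\end{align*}
Each $A_x$ and each $B^y$ is a countable union of finite sets. For fixed $(x,y)$ only finitely many of the points $(x,y,n)$ lie in $A_3$, so $A\cup B=\R^2$. Apply Theorem \ref{t.plane}.
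\end{proof}

The implication from (1) to (3) is obtained in \S\ref{s.clouds}.

\subsection{The sets of Banach and Trzeciakiewicz}
Here the uncountable set in Lemma \ref{l.key} is one of the two pieces.

\begin{theorem}\label{t.bt}
Conditions (1) and (4) are equivalent.
\end{theorem}

\begin{proof}
Assume $\R\subseteq L$. The fibres of $\rho$ are countable, so its range is an uncountable set of reals. Choose a rational $q$ strictly between two condensation points of the range, in the usual order of $\R$. Then $A_0=\{x:\rho(x)<q\}$ and $A_1=\{x:\rho(x)\geq q\}$ are uncountable $\Sigma^1_2$ sets covering $\R$. If $x\in A_0$ and $a+x\in A_1$, then $\rho(x)\neq\rho(a+x)$. By Lemma \ref{l.fields}(c), the largest of the ranks of $a$, $x$ and $a+x$ is therefore $\rho(a)$. So $(a+A_0)\cap A_1$ is contained in the countable field $K_{\rho(a)}$.

Conversely, assume (4). The hypothesis is symmetric in $A_0$ and $A_1$, because $(a+A_1)\cap A_0$ is a translate of $(-a+A_0)\cap A_1$. So it is enough to show $A_0\subseteq L$. Fix $x\in A_0$. Since $(x+A_1)\cap A_0$ is countable, $x+y\in A_1$ for all but countably many $y\in A_1$. For these $y$, the real $x+y$ belongs to the countable $\Sigma^1_2(y)$ set $(y+A_0)\cap A_1$. Hence $x+y\in L[y]$, and so $x\in L[y]$. Lemma \ref{l.key} with $Y=A_1$ gives $x\in L$.
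\end{proof}

\subsection{Komj\'ath's clouds}\label{s.clouds}
A set $C\subseteq\R^2$ is a \emph{cloud with centre $c$} if every ray from $c$ contains only finitely many points of $C$. Schmerl \cite{Sc} turned coverings by clouds into Sierpi\'nski coverings by a projective transformation. The map $b$ below is a barycentric version of his idea.

\begin{theorem}\label{t.clouds}
Conditions (1), (3) and (5) are equivalent.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(5)$. Let $c_1=(1,0)$, $c_2=(0,1)$ and $c_3=(0,0)$. For a point $p=(p_1,p_2)$ put $p_3=1-p_1-p_2$. On the set $G=\{p:p_1p_2p_3\neq0\}$ define
$$
s_1=p_2/p_3,\qquad s_2=p_3/p_1,\qquad s_3=p_1/p_2.
$$
The numerator and denominator of $s_i$ are affine functions vanishing at $c_i$, so $s_i$ is constant on the intersection of $G$ with any ray from $c_i$. Since $s_1s_2s_3=1$, any two of the $s_i$ determine the third, hence the ratios $p_1:p_2:p_3$, and hence $p$.

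Let $\nu(x)$ be the least $n$ with $k(\rho(x),n)=x$. This is a $\Sigma^1_2$ function. Let $C_i$ consist of the line $p_i=0$ together with all $p\in G$ such that
$$
(\exists j\neq i)\ \bigl(\rho(s_j)=\rho(s_i)\wedge\nu(s_j)\leq\nu(s_i)\bigr).
$$
The sets $C_i$ are $\Sigma^1_2$. They cover the plane, since at each point of $G$ two of $s_1,s_2,s_3$ have the same rank by Lemma \ref{l.fields}(c). Now consider a ray from $c_i$. It meets the line $p_i=0$ at most once. At its other points in $C_i$, the function $s_i$ has one fixed value $u$, and some $s_j$ with $j\neq i$ lies in the finite set $\{k(\rho(u),n):n\leq\nu(u)\}$. There are only finitely many such points, so $C_i$ is a cloud with centre $c_i$.

$(5)\Rightarrow(1)$. Let $C_1,C_2,C_3$ be any clouds as in (5), with centres $c_1,c_2,c_3\in L$. The centres are not collinear, since a line through all of them would have only finitely many points in each $C_i$. Define $b:\R^3\to\R^2$ by
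$$
b(x_1,x_2,x_3)=\frac{2^{x_1}c_1+2^{x_2}c_2+2^{x_3}c_3}{2^{x_1}+2^{x_2}+2^{x_3}}.
$$
As $x_i$ increases with the other coordinates fixed, this point moves injectively along a segment from the opposite side of the triangle towards $c_i$. So the sets $A_i=b^{-1}(C_i)$ cover $\R^3$, and $A_i$ has finite intersection with each line parallel to the $i$th axis. They are $\Sigma^1_2(c_1,c_2,c_3)$, and Corollary \ref{c.space} gives $\R\subseteq L$.

$(1)\Leftrightarrow(3)$. The clouds constructed from (1) have rational centres, so for them the sets $b^{-1}(C_i)$ are $\Sigma^1_2$ and witness (3). The converse is Corollary \ref{c.space}.
\end{proof}

\subsection{Morayne's Peano functions}
We need a weak definable form of Sard's lemma. The covering estimate in its proof is the usual one, also used in \cite{TW} following \cite{KT}. The point here is to run it on rational intervals, with no reference to derivatives in the definition of the cover. We write $\lambda$ for Lebesgue measure.

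\begin{lemma}\label{l.sard}
For every $\Sigma^1_2$ function $g:\R\to\R$ there is an open $\Pi^1_2$ set $U$ of finite measure such that $g(t)\in U$ whenever $g'(t)=0$.
\end{lemma}

\begin{proof}
Let $I,J$ range over non-empty open intervals with rational endpoints, and let $\mu$ be the measure $dt/(1+t^2)$, of total mass $\pi$. Put
$$
U=\bigcup\bigl\{J:(\exists I)\ \bigl(g(I)\subseteq J\wedge\lambda(J)<\mu(I)\bigr)\bigr\}.
$$
The inclusion $g(I)\subseteq J$ is $\Pi^1_2$, the inequality is arithmetical, and the quantifiers over $I,J$ are number quantifiers. So $U$ is $\Pi^1_2$.

Suppose $g'(t)=0$. As $I\ni t$ shrinks to $t$, we have $\diam g(I)/\lambda(I)\to0$ and $\mu(I)/\lambda(I)\to1/(1+t^2)$. So $\diam g(I)<\mu(I)$ for some $I\ni t$. Then $g(I)$ lies in some $J$ with $\lambda(J)<\mu(I)$, and $g(t)\in U$.

Finally, cover a compact subset of $U$ by as few intervals $J_1,\dots,J_m$ from the defining family as possible, and let $I_1,\dots,I_m$ be their witnesses. Among three intervals with a common point, one is covered by the other two. So no point lies in $J_r$ for three indices $r$. Since $g(I_r)\subseteq J_r$, the same holds for the $I_r$. Therefore $\sum_r\lambda(J_r)\leq\sum_r\mu(I_r)\leq2\pi$, and $\lambda(U)\leq2\pi$ by inner regularity.
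\end{proof}

\begin{theorem}\label{t.peano}
Conditions (1) and (6) are equivalent.
\end{theorem}

\begin{proof}
Assume $\R\subseteq L$. Following Morayne, we use the even function $s(t)=t\sin(2\pi t)$. For each $n\geq1$ it takes every value in $[-n,n]$ on the interval $[n+\frac14,n+\frac34]$. Define the $\Sigma^1_2$ function
$$
f(t)=\begin{cases}
\bigl(s(t),\,k(s(t),\lfloor t\rfloor)\bigr)&\text{if }t\geq1,\\
\bigl(s(t),\,s(t)\bigr)&\text{if }-1<t<1,\\
\bigl(k(s(t),\lfloor -t\rfloor),\,s(t)\bigr)&\text{if }t\leq-1.
\end{cases}
$$
Then $f_1$ is differentiable on $(-1,\infty)$ and $f_2$ on $(-\infty,1)$. Given $y\preceq x$, choose $n>|x|$ with $k(x,n)=y$, and then $t\in[n,n+1)$ with $s(t)=x$. We get $f(t)=(x,y)$ and $f(-t)=(y,x)$. So $f$ is onto.

Conversely, let $f$ be as in (6). Lemma \ref{l.sard} gives sets $U_1,U_2$ for $f_1,f_2$. Then $Y=\R\setminus(U_1\cup U_2)$ is an uncountable $\Sigma^1_2$ set. Its complement has finite measure, so $Y$ meets each of its translates, that is, $Y-Y=\R$. It is thus enough to show $Y\subseteq L$.

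Fix $x\in Y$, and for each $y\in Y$ choose $t_y$ with $f(t_y)=(x,y)$. The $t_y$ are distinct points of $f_1^{-1}(x)$, and a set of reals has only countably many isolated points. So for all but countably many $y\in Y$, the point $t_y$ is not isolated in $f_1^{-1}(x)$. Consider such a $y$. If $f_1'(t_y)$ existed it would be $0$, contrary to $x\notin U_1$. Hence $f_2'(t_y)$ exists, and it is non-zero because $y\notin U_2$. Consequently $t_y$ is the only solution of $f_2(t)=y$ in some rational interval $I$, and
$$
\{x\}=\{u:(\exists t\in I)\ f(t)=(u,y)\}.
$$
This set is $\Sigma^1_2(y)$, so $x\in L[y]$ by Theorem \ref{t.ms}. Lemma \ref{l.key} gives $x\in L$.
\end{proof}

\begin{remark}
The converses for (2), (3) and (5) use the definability of only one of the covering sets. For clouds this recovers \cite[Corollary 3.6]{TW}. Also, a real parameter $a$ can be carried through every proof above, which gives Theorem \ref{t.main} with $L[a]$ and $\Sigma^1_2(a)$ in place of $L$ and $\Sigma^1_2$.
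\end{remark}

\end{document}
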